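\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\half}{\tfrac12}
\newcommand{\sect}[1]{\vspace{0.4cm}\noindent{\bf #1}}
\begin{document}

\centerline{\large\bf Partial breaking $N=4$ to $N=2$: the complete}
\centerline{\large\bf off-shell action of the Goldstone hypermultiplet}
\vskip.4cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip.4cm

\begin{abstract}{\small\noindent
We construct, to all orders in the fields, a harmonic superspace action for the
Goldstone hypermultiplet that breaks $N=1\;D=10$ supersymmetry to $(1,0)\;d=6$.
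It depends on one unconstrained analytic superfield $q^{+a}$, and the unbroken
supersymmetry acts linearly and off shell. The bridge to the analytic basis is
polynomial once the null two-planes of the target space are used as harmonic
variables. The action is the integral of a closed pseudoform. We prove that its
field equation is equivalent to the nonlinear hypermultiplet constraint of
Bellucci, Ivanov and Krivonos, and that it has the full $D=10$ super-Poincar\'e
invariance. After elimination of the auxiliary fields and a local change of
variables it becomes the static-gauge Green--Schwarz action of the super
5-brane. Previously the action was known to fourth order, and to sixth order
after reduction to one dimension.}
\end{abstract}

\sect{1. Introduction.}
A superbrane preserves half of the supersymmetry of the space in which it moves.
Its physical fields therefore form a Goldstone multiplet of the unbroken half
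\cite{hlp}. It is natural to look for an action in which this half is manifest
and the other half is realized nonlinearly. The answer depends strongly on the
number of unbroken supercharges. With four of them, complete superfield actions
are known for the chiral, vector and tensor multiplets \cite{bg,rt}. With eight,
the basic scalar multiplet is the hypermultiplet. Its off-shell description
requires infinitely many auxiliary fields, which are supplied by harmonic
superspace \cite{gikos,h6}.

For the partial breaking of $N=1\;D=10$ supersymmetry to $(1,0)\;d=6$, the
following is known.
\begin{itemize}
\item Bellucci, Ivanov and Krivonos \cite{bik1} identified the Goldstone
superfield with the hypermultiplet and found its nonlinear constraint. They
checked an integrability condition to seventh order and the Nambu--Goto equation
to third order. They also found a quartic harmonic superspace vertex, and
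conjectured that a bridge to the analytic basis and a complete action exist.
The possibility of such an action had been noted by Howe and Sezgin \cite{hs}.
\item In \cite{bik2} the same authors obtained the sixth-order vertex for the
reduction to $d=1$. They also observed that the hidden supersymmetry closes only
on shell.
\item The on-shell theory is understood. The constraint is the superembedding
condition \cite{bpstv,hs}, and it implies the equations of the Green--Schwarz
5-brane \cite{bandos}. A complete component action of the $d=4$ reduction was
built by coset methods in \cite{bkks}, where the superfield action is left as an
open problem.
\end{itemize}
To our knowledge the harmonic action has not been carried beyond these orders.

In this paper we construct it completely. The bridge is eq.~\p{bridge} and the
action is eq.~\p{action}. We prove that
\begin{itemize}
\item[(a)] the action is a local functional of an unconstrained analytic $q^{+a}$,
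with manifest $(1,0)$ supersymmetry and $SO(1,5)\times SO(4)$ symmetry;
\item[(b)] its stationary points are in one-to-one correspondence with the
solutions of the constraint of \cite{bik1};
\item[(c)] it is invariant under every generator of the $D=10$ super-Poincar\'e
algebra, the hidden transformations closing on shell;
\item[(d)] its component form is the static-gauge Green--Schwarz action, up to a
local field redefinition.
\end{itemize}
As in \cite{bik1,bik2}, functionals and solutions are formal power series in the
fields. Each order of the action contains finitely many derivatives and a single
harmonic integral. We do not discuss convergence.

Several of our tools are standard. Coset variables of the Lorentz group, and the
superspaces associated with them, appear in \cite{lh,bpstv}. Component brane
actions were obtained from closed superforms in \cite{hrs}. We use the calculus
of integral forms and pseudoforms \cite{int}; invariant closed pseudoforms on
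supergroups were studied in \cite{cg}. The new ingredients are the bridge and
the identity \p{key}.

\sect{2. $N=1,\;D=10$ superspace in the $d=6$ notation.}
The coordinates are
$$
Z=(X^m,\;Y^{ia},\;\Theta^{i\alpha},\;\Psi^a_\alpha)~,\qquad
m=0,\dots,5~,\quad \alpha=1,\dots,4~,\quad i,a=1,2~.
$$
Our $Y^{ia}$ is the $q^{ia}$ of \cite{bik1}. Factors of $i$ are absorbed by
rescaling. The index $a$ is often suppressed, and $A\cdot B=A^1B^2-A^2B^1$.
The antisymmetric matrices $\ga^m_{\alpha\beta}$, $\tg^{m\,\alpha\beta}$ are
normalized by
\be
\ga^m\tg^n+\ga^n\tg^m=\eta^{mn}~,\qquad
\ga^m_{\alpha\beta}\,\tg_n^{\alpha\beta}=-2\delta^m_n~,\qquad
\tg^{m\,\alpha\beta}\,\tg_m^{\ga\delta}=\epsilon^{\alpha\beta\ga\delta}~.
\label{gam}
\ee
For any vector we write $\hat A=A_m\ga^m$ and $\tilde A=A_m\tg^m$. The
differential $d$ is odd. Thus $dX$ anticommutes with $\Theta$, while $d\Theta$
is a commuting object.

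The index $i$ is projected on harmonics with $u^+_1u^-_2-u^+_2u^-_1=1$, for
instance $\Theta^\pm=u^\pm_i\Theta^i$. On charged quantities $d$ is understood
to be $U(1)$ covariant, so that
$$
du^+=\omega^{++}u^-~,\qquad du^-=\omega^{--}u^+~.
$$
The derivatives dual to $\omega^{\pm\pm}$ are the usual $\partial^{\mp\mp}$.

The forms invariant under supertranslations are $\lambda^i=d\Theta^i$,
$\mu^a=d\Psi^a$ and
\be
\Pi^{ia}=dY^{ia}+\lambda^i\Psi^a~,\qquad
\Pi^m=dX^m+\half(\lambda^-\ga^m\Theta^+-\lambda^+\ga^m\Theta^-)
-\half\,\mu\cdot\tg^m\Psi~.
\label{pi}
\ee
They obey
\be
d\Pi^{ia}=\lambda^i\mu^a~,\qquad
d\Pi^m=\lambda^-\ga^m\lambda^+-\mu^1\tg^m\mu^2~,
\label{dpi}
\ee
and the target metric is $\Pi^m\Pi_m+2\,\Pi^+\cdot\Pi^-$. The unbroken and
broken supersymmetries act by
\begin{align}
Q:\quad&\delta\Theta^i=\epsilon^i~,\quad
\delta X^m=\half(\epsilon^-\ga^m\Theta^+-\epsilon^+\ga^m\Theta^-)~,\label{Q}\\
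S:\quad&\delta\Psi^a=\varepsilon^a~,\quad
\delta Y^{ia}=-\Theta^i\varepsilon^a~,\quad
\delta X^m=\half\,\Psi\cdot\tg^m\varepsilon~.\label{S}
\end{align}

The dynamical constraint of \cite{bik1} is imposed on a surface $W$ given by
superfields $Y(X,\Theta)$ and $\Psi(X,\Theta)$. Let $\nabla_m,\nabla^i_\alpha$
be the derivatives on $W$ dual to $\Pi^m,\lambda^i$. The constraint reads
\be
\Pi^{ia}\big|_W=\Pi^m\,\nabla_mY^{ia}~.
\label{BIK}
\ee
It expresses $\Psi$ through $Y$ and imposes $\nabla^{(i}_\alpha Y^{k)a}=0$.

\sect{3. Coset space and Cartan forms.}
A choice of $u$ selects the null two-plane spanned by $\Pi^{+a}$. We allow this
plane to tilt, so that it can stay normal to a curved brane.

Under the $U(1)$ charge, $so(1,9)$ splits into five pieces of degrees
$-2,\dots,2$. The twelve generators of degree one, with parameters $\La^a_m$ of
charge $+1$, act as follows:
\be
K(\La):\quad
\begin{array}{lll}
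\delta\lambda^-=0~,&\delta\mu=\hL\lambda^-~,&\delta\lambda^+=\tL\cdot\mu~,\\[2pt]
\delta\Pi^-=0~,&\delta\Pi^m=\La^m\cdot\Pi^-~,&\delta\Pi^+=-\La_m\Pi^m~.
\end{array}
\label{K}
\ee
By \p{gam} this is an automorphism of \p{dpi}. The commutator is
$[K(\La),K(\La')]=(\La^m\cdot\La'_m)\,T$, where $T$ acts by
$\delta\lambda^+=\lambda^-$, $\delta\Pi^+=\Pi^-$.

The generators of degree $\le0$ span the stabilizer $P$ of the null plane. We
take $g=e^{K(\La)}u$ as the representative of the coset of the complexified
Lorentz group by $P$. The rotated forms are
\be
\begin{array}{ll}
e^-=\lambda^-~,&E^-=\Pi^-~,\\[3pt]
f=\mu+\hL\lambda^-~,&E^m=\Pi^m+\La^m\cdot\Pi^-~,\\[3pt]
e^+=\lambda^++\tL\cdot\mu+\half\tL\cdot\hL\,\lambda^-~,\quad&
E^+=\Pi^+-\La_m\Pi^m-\half\La_m(\La^m\cdot\Pi^-)~.
\end{array}
\label{forms}
\ee
We denote by $\Omega^a_m$ and $\kappa$ the components of $dg\,g^{-1}$ of degrees
one and two.

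A local $P$ transformation rotates the forms of a given charge among themselves,
and adds to them forms of higher charge from the same Lorentz multiplet. In
particular, $E^+$, $e^+$ and $\kappa$ transform only into themselves.

The variables $(\La,u)$ are redundant, because $u^-$ can be changed without
changing the plane. True coordinates on the coset are obtained by freezing $u^-$,
for instance $u^+=(1,w)$, $u^-=(0,1)$. In such a chart $\omega^{++}=dw$,
$\omega^{--}=0$ and
$$
\Omega_m=d\La_m~,\qquad \kappa=\omega^{++}+\half\La^m\cdot d\La_m~.
$$
The Maurer--Cartan equations in the chart are
\be
\begin{array}{ll}
de^-=0~,&dE^-=e^-f~,\\[3pt]
df=\hat\Omega\,e^-~,&dE^m=e^-\ga^me^+-f^1\tg^mf^2+\Omega^m\cdot E^-~,\\[3pt]
de^+=\tilde\Omega\cdot f+\kappa\,e^-~,\quad&dE^+=E^m\Omega_m+\kappa E^-+e^+f~,\\[3pt]
d\Omega_m=0~,&d\kappa=\Omega^1_m\Omega^{2\,m}~.
\end{array}
\label{MC}
\ee
For general $u$, the components of $dg\,g^{-1}$ along $P$ are proportional to
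$\omega^{--}$. They add to \p{MC} only the corresponding connection terms.

Now set to zero $\omega^{--}$ and all the above forms except $e^-$. By \p{MC}
these conditions are integrable. They are invariant under $P$ and under the
super-Poincar\'e group. Their integral manifolds have dimension $(0|4)$, and we
call them {\it leaves}. They will become the $\theta^-$ directions of harmonic
superspace.

Along a leaf $u$ and $\La$ are constant. Let $t$ be the displacement of
$\Theta^-$ from any fixed value, and put $\tau^m=\half\,t\ga^mt$. Integrating
the $dt$ components of \p{MC}, we find that $E^+$, $\Omega$ and $\kappa$ do not
depend on $t$, while in the chart
\be
\begin{array}{c}
e^-=dt~,\qquad f=f_0-\hat\Omega\,t~,\qquad e^+=e^+_0-\kappa\,t~,\\[3pt]
E^-=E^-_0+tf_0+\Omega_m\tau^m~,\qquad
E^m=E^m_0+t\ga^me^+_0+\kappa\,\tau^m~.
\end{array}
\label{flow}
\ee
We normalize the Berezin integrals, over both $\theta^+$ and $\theta^-$, by the
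first of the relations
\be
\int d^4t\;\tau^m\tau^n=\eta^{mn}~,\qquad
t^\alpha t^\beta=-\tg_m^{\alpha\beta}\,\tau^m~.
\label{ber}
\ee

\sect{4. Analytic basis and inverse Higgs constraint.}
Put $\chi=\tL\cdot\Psi$ and introduce the new coordinates
\be
\begin{array}{l}
\theta^-=\Theta^-~,\qquad\theta^+=\Theta^++\half\chi~,\\[4pt]
x^m=X^m+\half\Theta^-\ga^m(\Theta^++\chi)+\half\La^m\cdot Y^-~,\\[4pt]
q^a=Y^{+a}+\tfrac16\La^a_m(\La^m\cdot Y^-)-\tfrac13\chi\Psi^a~.
\end{array}
\label{bridge}
\ee
From now on $q^a$ stands for $q^{+a}$. This change of variables has two
properties.

First, $x$, $\theta^+$ and $q$ are constant along the leaves. An infinitesimal
displacement along a leaf is
$$
\delta\Theta^-=t~,\quad\delta\Psi=-\hL t~,\quad
\delta\Theta^+=\half\tL\cdot\hL\,t=-\half\delta\chi~,\quad
\delta Y^\pm=-\delta\Theta^\pm\Psi~,
$$
with $\delta X^m$ fixed by $\Pi^m=0$. The Clifford relation in \p{gam} gives
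\begin{align*}
\delta\big[X^m+\half\Theta^-\ga^m(\Theta^++\chi)\big]&=\half\La^m\cdot(t\Psi)~,\\
\delta(\chi\Psi^a)&=3\,\delta Y^{+a}-\half\La^a_m\,\La^m\cdot(t\Psi)~.
\end{align*}
Together with $\delta Y^-=-t\Psi$, these prove the assertion.

Second, the transformation \p{Q} becomes
\be
\delta\theta^\pm=\epsilon^\pm~,\qquad
\delta x^m=\epsilon^-\ga^m\theta^+~,\qquad\delta q=0~.
\label{Qan}
\ee
Thus $(x,\theta^+,u)$ parametrize the ordinary {\it flat} analytic superspace
$\cA$, and adding $\theta^-$ gives the flat harmonic superspace $\cH$. On
analytic superfields $D^{++}=\partial^{++}+\half\theta^+\ga^m\theta^+\partial_m$.

The remaining coordinates on the space of leaves are
$p_A=(\La_m,\,Y^-,\,-\Psi_\alpha)$, taken at $\theta^-=0$. Their values elsewhere
on the leaf follow from
\be
\Psi=\Psi_0-\hL\theta^-~,\qquad
Y^-=Y^-_0-\theta^-\Psi_0+\half\theta^-\hL\theta^-~.
\label{ext}
\ee
We use the collective notation
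$$
dz^A=(dx^m,\omega^{++},d\theta^{+\alpha})~,\quad
\partial_A=(\partial_m,\partial^{--},\partial_\alpha)~,\quad
\cE^A=(E^m,\kappa,e^{+\alpha})~.
$$
Substitute \p{bridge} into \p{forms} at $\theta^-=0$ and use the Schouten
identity for doublets. Modulo $\omega^{--}$, one obtains
\be
\cE^A=dz^A+\half\sigma^A~,\qquad
E^+=dq-\big(dz^A+\tfrac16\sigma^A\big)\,p_A~,
\label{Eplus}
\ee
where the components of $\sigma^A$ are
\be
\begin{array}{c}
\sigma^m=\La^m\cdot dY^--d\La^m\cdot Y^--d\Psi\cdot\tg^m\Psi~,\\[3pt]
\sigma^{++}=\La^m\cdot d\La_m~,\qquad
\sigma^\alpha=(\tL\cdot d\Psi-d\tL\cdot\Psi)^\alpha~.
\end{array}
\label{sigma}
\ee
We write $\sigma^A[\partial]$ for \p{sigma} with $d$ replaced by a derivative
$\partial$.

Now let $q$ and $p_A$ be superfields on $\cA$, and impose the covariant
constraint
\be
E^{+a}=\omega^{--}\cF^a~,
\label{IH}
\ee
with $\cF^a$ unrestricted. By \p{Eplus} it amounts to
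\be
p_B=\partial_Bq-\tfrac16\,\sigma^A[\partial_B]\,p_A~.
\label{p}
\ee
The last term is cubic in $p$. Iteration therefore gives a unique local solution
$p_A[q]$ for {\it every} analytic $q$. So \p{IH} is an inverse Higgs constraint
\cite{ih} that places no restriction on $q$.

Equations \p{bridge}, \p{ext} and \p{p} assign to each off-shell $q$ a map from
$\cH$ to the space of $(Z,\La,u)$, which sends the $\theta^-$ directions onto
leaves. By uniqueness, the assignment is covariant under \p{Qan} and under
$SO(1,5)\times SO(4)$. All forms below are pulled back by this map.

The coefficient $\cF$ is analytic, since $E^+$ does not depend on $t$. At
$\theta^-=0$ the terms omitted in \p{Eplus} come from
$\lambda^-=-\omega^{--}\Theta^+$ and from
$u^-_idY^i=dY^--\omega^{--}Y^+$. Collecting them gives
\be
\cF=\partial^{++}q-\tfrac16\sigma^A[\partial^{++}]\,p_A
+\half\La_m\Big[\Theta^+\ga^m\Theta^++\La^m\cdot(Y^++\Theta^+\Psi)\Big]~,
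\label{F}
\ee
with $\Theta^+$ and $Y^+$ taken from \p{bridge}. Hence $\cF=D^{++}q+O(q^3)$.

\sect{5. Dynamical equation.}
We show that the constraint \p{BIK} is equivalent to the analytic superfield
equation
\be
\cF^a=0~.
\label{eom}
\ee

The forms $(E^m,\kappa,e^+,e^-,\omega^{--})$ are a coframe on $\cH$, because
they are one at $q=0$. Denote the dual vector fields by
$(\nabla_m,\nabla^{--},\nabla^-,\nabla^+,\nabla^{++})$, the first three now
referring to this coframe. Then $\nabla^+$ is tangent to the leaves, and
$\nabla^{++}=D^{++}+O(q^2)$.

Differentiate \p{IH}, use \p{MC} and contract with $\nabla^{++}$. This gives,
off shell,
\be
\iota_{++}E^+=\cF~,\quad
\iota_{++}\Omega_m=\nabla_m\cF~,\quad
\iota_{++}E^-=\nabla^{--}\cF~,\quad
\iota_{++}f=-\nabla^-\cF~,
\label{vert}
\ee
where $\iota_{++}$ is the contraction. The forms $E^m$ and $e^\pm$ vanish on
$\nabla^{++}$ by definition. Consequently {\it $\nabla^{++}Z$ is a linear
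differential operator applied to $\cF$}.

Suppose that \p{eom} holds. Then $E^+=0$, and \p{MC} implies
\be
E^m\Omega_m+\kappa E^-+e^+f=0~.
\label{cartan}
\ee
By Cartan's lemma, the general solution is
\be
\begin{array}{l}
\Omega_m=E^nk_{nm}+\kappa\,k_m+e^+\xi_m~,\qquad k_{mn}=k_{nm}~,\\[3pt]
E^-=E^nk_n+\kappa\,h+e^+\nu~,\\[3pt]
f=-E^n\xi_n-\kappa\,\nu+\hat\ell\,e^+~.
\end{array}
\label{second}
\ee
The superfield $h^a$ has charge $-3$. We claim that it vanishes.

All the forms on the right-hand sides of \p{MC} now vanish on $\nabla^{++}$.
The Lie derivative along $\nabla^{++}$ therefore comes entirely from the
connection terms, and acts as an infinitesimal $P$ transformation. When $E^+=0$,
such a transformation does not mix $E^m$, $\kappa$ and $e^+$, and it changes
$E^-$ by multiples of $E^-$ and $E^m$. The $\kappa$ component of the second line
of \p{second} then gives a homogeneous equation
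$$
\nabla^{++}h^a=M^a{}_b\,h^b~,\qquad M=O(\La^2)~.
$$
The lowest nonvanishing order of $h$ would be annihilated by $D^{++}$. A smooth
harmonic function of negative charge with this property is zero \cite{gikos}.
Hence $h=0$.

The dependence of $h$ on $\theta^-$ follows from \p{flow}. To extract it, set
$E^m=e^+=\omega^{--}=0$ at the displaced point, which means $e^+_0=\kappa t$ and
$E^m_0=\kappa\tau^m$. The result is
\be
h(t)=h+2\,t\nu+2\,\tau^m(k_m-\ell_m)+2\,\tau^m\,t\xi_m+\tau^m\tau^nk_{mn}~.
\ee
Since $h$ vanishes identically, we obtain $k_m=\ell_m$ and
\be
\nu=0~,\qquad\tg^m\xi_m=0~,\qquad\eta^{mn}k_{mn}=0~.
\label{GS}
\ee

From $h=\nu=0$ and \p{second} we conclude that
\be
\nabla^{--}Z=0~,
\label{horiz}
\ee
in addition to $\nabla^{++}Z=0$. Use $(X,\Theta^i,u)$ as coordinates on $\cH$.
These two equations say that $Y^{ia}$ and $\Psi^a$ do not depend on $u$, so they
define a surface $W$. Moreover, because $\nu=0$, all ten bosonic forms $\Pi$
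vanish on the eight odd vector fields $\nabla^\pm$. This is the constraint
\p{BIK}. The last two equations in \p{GS} are the covariant Dirac equation and
the condition of vanishing mean curvature.

Conversely, let $W$ obey \p{BIK}. On $W\times S^2$, the condition $E^+=0$ reads
$$
\La_m=\nabla_mY^+-\half\La_n\,(\La^n\cdot\nabla_mY^-)~,
$$
with $\nabla_m$ as in \p{BIK}. It fixes $\La$ uniquely by iteration.
Equation \p{cartan} follows, and with it \p{second}. In particular, $\Omega$,
$E^-$ and $f$ have no $e^-$ component. Hence $W\times S^2$ is a union of leaves.
In the coordinates \p{bridge} it is described by superfields $q$ and $p_A$ that
do not depend on $\theta^-$, and $E^+=0$ is precisely the pair of equations
\p{p} and \p{eom}. The two constructions are inverse to each other.

\sect{6. Brane extension of the off-shell $q^+$ action.}
We need forms that contain delta functions of the commuting differentials
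\cite{int}. These delta functions are always expanded in powers of the fields
around $\delta^4(d\theta^\pm)$. At each order only finitely many of their
derivatives occur, so the usual rules of integral forms, including Stokes'
theorem, apply.

Define
\be
\Sigma=\rho\;\kappa\;V\,\delta^4(e^+)~,\qquad
\rho=E^{+1}E^{+2}~,\qquad V=E^0E^1\cdots E^5~,
\label{Sigma}
\ee
where the factors of $V$ are the six forms $E^m$. This pseudoform has degree
$(9|4)$, and its $U(1)$ charge is $2+2-4=0$. The shifts of $E^m$ under $P$ are
killed by $\rho$. Therefore $\Sigma$ is invariant under local $P$
transformations, and so under the whole super-Poincar\'e group. Identities
obeyed by it may be checked in the chart of Section 3.

Put $V_m=\partial V/\partial E^m$ (a left derivative), $\delta=\delta^4(e^+)$ and
$\delta_\alpha=\partial\delta/\partial e^{+\alpha}$. In $d\Sigma$, every term of
$dE^+$ is killed by $\kappa V\delta$. The remaining equations \p{MC} give
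\be
d\Sigma=\rho\,\Big[\,\Omega^1_m\Omega^{2\,m}\,V\delta
-\kappa\,(\Omega^m\cdot E^--f^1\tg^mf^2)\,V_m\delta
-\kappa\,(\tilde\Omega\cdot f)^\alpha\,V\delta_\alpha\Big]~.
\label{dSigma}
\ee
Neither $\Sigma$ nor $d\Sigma$ contains $e^-$, so both are forms on the space of
leaves. We see that $\Sigma$ is not closed. Its differential can, however, be
cancelled by a form that comes from $D=10$ superspace itself.

Consider the following pseudoform of degree $(10|8)$:
\be
\Xi=\Pi^{+1}\Pi^{+2}\Pi^{-1}\Pi^{-2}\,\Pi^0\cdots\Pi^5\;\Phi~,\qquad
\Phi=\sum_{j=0}^\infty c_j\,\Delta^j\,\delta^4(\lambda^-)\delta^4(\lambda^+)~,
\label{Xi}
\ee
where
$$
c_j=\frac{(-1)^j}{j!\,(j+1)!}~,\qquad
\Delta=\epsilon^{\alpha\beta\ga\delta}\mu^1_\alpha\mu^2_\beta\mu^3_\ga\mu^4_\delta~,
\qquad
\mu^3\equiv\frac{\partial}{\partial\lambda^-}~,\quad
\mu^4\equiv\frac{\partial}{\partial\lambda^+}~.
$$
It does not depend on $u$. It is manifestly invariant under supertranslations
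and under $SO(1,5)\times SO(4)$. We now show that it is closed and Lorentz
invariant.

Both statements rest on a Cayley-type identity:
\be
\ga^m_{\alpha\beta}\,
\frac{\partial^2\Delta^j}{\partial\mu^3_\alpha\,\partial\mu^4_\beta}
=-j(j+1)\,\Delta^{j-1}\,\mu^1\tg^m\mu^2~.
\label{cayley}
\ee
To verify it, choose a basis in which $\Delta=\mu^3_1\mu^4_2-\mu^3_2\mu^4_1$.
The antisymmetrized second derivative of $\Delta^j$ is then
$\half j(j+1)\Delta^{j-1}$ times that of $\Delta$, and the latter is fixed by
\p{gam}. The same identity holds for any pair of columns of $\Delta$, with the
sign of the permutation.

In front of the delta functions, multiplication by $\lambda^-$ and $\lambda^+$
acts as $-\partial/\partial\mu^3$ and $-\partial/\partial\mu^4$. Hence
$(\lambda^\pm\mu^a)\Phi=0$, since a determinant with two equal columns vanishes.
Applying \p{cayley} to the pair $(\mu^3,\mu^4)$, and then to the pairs
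$(\mu^a,\mu^3)$, we find
\begin{align*}
(\lambda^-\ga^m\lambda^+-\mu^1\tg^m\mu^2)\,\Phi
&=-\,\mu^1\tg^m\mu^2\sum_{j\ge1}\big[j(j+1)c_j+c_{j-1}\big]\Delta^{j-1}\delta^8(\lambda)~,\\
\delta_K\Phi
&=\mu^4\tL\cdot\mu\,\sum_{j\ge1}\big[j(j+1)c_j+c_{j-1}\big]\Delta^{j-1}\delta^8(\lambda)~.
\end{align*}
The square brackets vanish. By \p{dpi} this proves $d\Xi=0$. It also proves
Lorentz invariance, because \p{K} and $so(1,5)\oplus so(4)$ generate the full
Lorentz algebra.

Let $\langle\;\cdot\;\rangle$ denote integration over the leaves, that is, over
$dt$ and $t$. This operation commutes with $d$. The identity we need is
\be
d\Sigma=\langle\,\Xi\,\rangle~.
\label{key}
\ee
To prove it, use Lorentz invariance to write $\Xi$ in terms of the rotated forms
\p{forms}. By \p{flow}, $dt$ enters only through $e^-$. Each term with $j\ge1$
contains a derivative of $\delta^4(e^-)$ and integrates to zero. Thus
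$$
\langle\,\Xi\,\rangle=\rho\int d^4t\;E^{-1}E^{-2}\;V\,\delta^4(e^+)~.
$$
On the support of the delta function, $e^+_0=\kappa t$ and hence
$E^m=E^m_0-\kappa\tau^m$. Dropping the subscript $0$ on the right-hand sides, we
get from \p{flow} and \p{ber}
\begin{align*}
V\delta^4(e^+)&=V\delta-\kappa\,t^\alpha V\delta_\alpha-\kappa\,\tau^mV_m\delta~,\\
E^{-1}E^{-2}&=\tau^m\tau^n\,\Omega^1_m\Omega^2_n+\tau^m\,\Omega_m\cdot(tf)
+\tau^m(\Omega_m\cdot E^--f^1\tg_mf^2)+\dots~,
\end{align*}
where the dots are at most linear in $t$. The product has three terms of order
$t^4$. By \p{ber} they are the three terms of \p{dSigma}, and \p{key} follows.

It remains to find a primitive of $\Xi$ that keeps the unbroken symmetries. The
scaling $(Y,\Psi)\to(rY,r\Psi)$ commutes with all of them. Its generator
contracts with forms by
$$
\iota=Y^{ia}\frac{\partial}{\partial\Pi^{ia}}
+\Psi^a_\alpha\frac{\partial}{\partial\mu^a_\alpha}~.
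$$
Since $\Xi$ is closed and of order at least four in $(Y,\Psi)$, the form
\be
C=\int_0^1\frac{dr}{r}\;(\iota\,\Xi)\Big|_{Y\to rY,\;\Psi\to r\Psi}
\label{C}
\ee
obeys $dC=\Xi$. It is invariant under $(1,0)$ supersymmetry and
$SO(1,5)\times SO(4)$. By \p{key}, the form $\Sigma'=\Sigma-\langle C\rangle$ is
closed.

The action is the integral of $\Sigma'$ over the family $q_s=sq$, $0\le s\le1$.
On $[0,1]\times\cA$ the constraint \p{IH} gives
$$
E^+=ds\,\vartheta[\partial_s]+\omega^{--}\cF~,\qquad
\vartheta[\partial]\equiv\partial q-\tfrac16\sigma^A[\partial]\,p_A~,
$$
so that $\rho=ds\,\omega^{--}\,\vartheta[\partial_s]\cdot\cF$. We identify
$\omega^{--}\omega^{++}d^6x\,\delta^4(d\theta^+)$ with the analytic measure
$d\zeta^{(-4)}=d^6x\,d^4\theta^+du$. The result is
\be
\boxed{\;S[q]=\int_0^1\!ds\int\! d\zeta^{(-4)}\;
{\rm Ber}\big(\delta_B^A+\half\sigma^A[\partial_B]\big)\;
\vartheta[\partial_s]\cdot\cF\;-\int_{[0,1]\times\cH}\!C\;}
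\label{action}
\ee
with everything evaluated on $q_s$ by means of \p{bridge}, \p{ext}, \p{p} and
\p{F}. The first term is an integral over analytic superspace, and the second is
an integral over full harmonic superspace. Both are local and manifestly
invariant under the unbroken symmetries. This is property (a).

The construction also respects the usual harmonic conjugation. That conjugation
preserves \p{MC} and \p{IH}, and by \p{key} it multiplies $\Sigma$ and
$\langle\Xi\rangle$ by the same phase. So $S$ has the same reality property as
its quadratic term.

Because $\Sigma'$ is closed, Stokes' theorem reduces the variation of $S$ to a
boundary term at $s=1$:
\be
\delta S=\int d\zeta^{(-4)}\;
{\rm Ber}\big(\delta_B^A+\half\sigma^A[\partial_B]\big)\,
\vartheta[\delta]\cdot\cF\;-\int_\cH\iota_\delta C~.
\label{var}
\ee
Any top form $\beta$ on $\cH$ equals $\omega^{--}\iota_{++}\beta$. The form $C$
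is pulled back from $D=10$ superspace, so the last integrand is linear in
$\nabla^{++}Z$. By \p{vert} it is linear in $\cF$ and its derivatives. It is
also of order at least four in the fields. Integrating over $\theta^-$ and by
parts, we obtain
\be
\delta S=\int d\zeta^{(-4)}\;\delta q\cdot(1+{\cal O})\,\cF~,
\label{EL}
\ee
where ${\cal O}$ is a linear differential operator of order at least two in $q$.
The operator $1+{\cal O}$ is inverted by the geometric series. The field equation
is therefore $\cF=0$. Together with Section 5, this proves property (b).

It is instructive to compare with \cite{bik1}. By supersymmetry, the cubic part
of \p{F} may be evaluated at $\theta^+=0$. There, modulo $D^{++}q$ and at lowest
order, $\partial^{++}\La=\partial^{++}\Psi=0$ and $\partial^{++}Y^-=q$. The two
surviving terms have coefficients $-\tfrac16$ and $\half$, and they add up to
$\tfrac13\,\partial_mq\,(\partial^mq\cdot q)$. Hence, up to a cubic redefinition
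of $q$,
\be
S=\int d\zeta^{(-4)}\Big[\half\,q\cdot D^{++}q
-\tfrac1{12}(q\cdot\partial^mq)(q\cdot\partial_mq)\Big]+O(q^6)~.
\label{quartic}
\ee
The second term is the analytic form of the vertex found in \cite{bik1}.

Its coefficient can be checked independently. Take the free solution
$q=\varphi\,n^+-\half\theta^+\ga^m\theta^+\partial_m\varphi\,n^-$, where $n^{ia}$
is constant, $n^+\cdot n^-=1$ and $\Box\varphi=0$. The quartic term gives
$$
-\tfrac1{12}\int(\varphi\,\partial_m\partial_n\varphi-\partial_m\varphi\,\partial_n\varphi)^2
=-\tfrac14\int\big((\partial\varphi)^2\big)^2~,
$$
while the quadratic term gives the Lagrangian $\half(\partial\varphi)^2$. These
are the first two terms of the Nambu--Goto Lagrangian
$\half\big(\sqrt{1+2(\partial\varphi)^2}-1\big)$ for our target metric.

\sect{7. Hidden symmetries and the component action.}
Let $v$ be any generator of the $D=10$ super-Poincar\'e algebra. It acts on $Z$
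and on the null plane. We represent this action on $(Z,\La,u)$ by keeping $u^-$
fixed. It then maps leaves to leaves and preserves the constraint \p{IH}. So it
induces a local variation of the unconstrained superfield,
\be
\delta_vq=v(q)-v(z^A)\,\partial_Aq~,\qquad v(z^A)\equiv\iota_v\,dz^A~.
\ee
For the transverse translations $\delta Y^{ia}=c^{ia}$ and for the broken
supersymmetry \p{S}, eq.~\p{bridge} gives
\begin{align}
\delta_cq&=c^++\tfrac16\La_m(\La^m\cdot c^-)-\half(\La^m\cdot c^-)\,\partial_mq~,\\
\delta_\varepsilon q&=-\theta^+\varepsilon+\tfrac16\chi\varepsilon
-\tfrac13(\tL\cdot\varepsilon)\Psi
-\half(\Psi\cdot\tg^m\varepsilon)\,\partial_mq
-\half(\tL\cdot\varepsilon)^\alpha\partial_\alpha q~,
\end{align}
where $\Psi$ and $\chi$ are taken at $\theta^-=0$.

These variations have to be corrected, because $C$ is not invariant. The Lie
derivative $L_vC$ is closed, since $L_v\Xi=0$. It is of order at least three in
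$(Y,\Psi)$. Formula \p{C}, with $\Xi$ replaced by $L_vC$, therefore gives a form
$C_v$ on $D=10$ superspace with $dC_v=L_vC$.

For $q$ of compact support, we use $d\Sigma'=0$ and $L_v\Sigma=0$ to find
\be
\delta_vS=\int_\cA\iota_v\Sigma'=\int_{[0,1]\times\cA}L_v\Sigma'
=-\int_{[0,1]\times\cH}dC_v=-\int_\cH C_v~.
\label{noninv}
\ee
The boundary terms at $s=0$ vanish, because $E^+$, $Y$ and $\Psi$ vanish there.

The last integrand is a top form on $\cH$ pulled back from $D=10$ superspace. It
contains both $\omega^{--}$ and $\kappa$, and so it is bilinear in
$\nabla^{++}Z$ and $\nabla^{--}Z$. By \p{vert} and \p{EL}, the first factor is a
linear differential operator applied to $(1+{\cal O})\cF$. After integration by
parts,
$$
\int_\cH C_v=\int d\zeta^{(-4)}\;\delta'_vq\cdot(1+{\cal O})\cF~,
$$
where $\delta'_vq$ is local, analytic, and linear in $\nabla^{--}Z$ and its
derivatives. Comparison with \p{EL} shows that
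\be
(\delta_v+\delta'_v)\,S=0
\ee
off shell. By \p{horiz}, the correction $\delta'_vq$ vanishes on solutions. On
shell, the transformations are thus the geometric ones and form the $D=10$
super-Poincar\'e algebra. For the unbroken generators $L_vC=0$ and no correction
is needed. This is property (c).

We turn to components. The physical fields are the lowest harmonics of the first
two components of $q$, and all other components are auxiliary. The free
equations of the auxiliary components are triangular in the $\theta^+$ degree
and are solved by inverting $\partial^{++}$ alone \cite{gikos}. The same
therefore holds order by order for \p{action}. Their elimination gives a local
action $S_c$ whose quadratic part $S_2$ describes the free hypermultiplet.

As the arguments $\phi$ of $S_c$ we may take the harmonic averages of $Y^{ia}$
and $\Psi^a$ at $\Theta=0$, regarded as functions of $X$. They differ from the
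physical components by an invertible local redefinition. Every free solution
extends to a formal solution of $S_c$, because each step only requires solving
inhomogeneous wave and Dirac equations. By property (b), it also extends to a
solution of \p{BIK}. So the integrability conditions of \p{BIK} impose no further
restriction at any order, as was assumed in \cite{bik1}.

Let $S_{GS}$ be the Green--Schwarz action of the 5-brane \cite{bst} in the gauge
$X^m=x^m$, $\Theta^i=0$. We normalize it so that its bosonic part is
$\half\int d^6x\,(\sqrt{-\det g}-1)$. Its quadratic part is then $S_2$, since the
unbroken supersymmetry fixes the relative coefficient of the two kinetic terms.

We use one known result \cite{bandos,bpstv}: the superembedding condition
\p{BIK} implies the Euler--Lagrange equations of the Nambu--Goto plus
Wess--Zumino action. These are the last two equations in \p{GS}. Thus every
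solution of $S_c$ is a solution of $S_{GS}$. The actions themselves can now be
identified by an induction familiar from local BRST cohomology \cite{bbh}.

Suppose that $S_c-S_{GS}$ starts with a term $U_n$ of degree $n\ge3$. Since every
free solution extends to a common solution of both actions,
$\delta U_n/\delta\phi$ vanishes on all free solutions. It is therefore a
combination of the free equations and their derivatives. Euler's formula gives
\be
U_n=\frac1n\int\phi\,\frac{\delta U_n}{\delta\phi}
=\int R\;\frac{\delta S_2}{\delta\phi}~,
\ee
with $R$ local and of degree $n-1$.

Vary this relation and evaluate it on a free solution. We find that $R$ itself
obeys the free field equations. On a product of $n-1\ge2$ plane waves with null
momenta $p_j$, this gives $(\sum_jp_j)^2R=0$. The factor $(\sum_jp_j)^2$ is
generically nonzero, so $R$ vanishes on free solutions.

Hence $R$ is also a combination of the free equations and their derivatives.
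Replace these by the exact equations of $S_c$. The substitution $\phi\to\phi-R$
then removes $U_n$ and leaves every solution fixed, so the argument can be
repeated at the next order. We conclude that $S_c=S_{GS}$ after a local
redefinition of the fields. This is property (d). In particular, the bosonic
sector of \p{action} is the full Nambu--Goto action.

\sect{8. Concluding remarks.}
The action \p{action} contains no explicit $x$. It can therefore be restricted to
fields that do not depend on some of the coordinates. This gives complete
off-shell actions, with eight manifest and eight hidden supersymmetries, for the
4-brane in $D=9$, the 3-brane in $D=8$, the membrane in $D=7$, the string in
$D=6$ and the particle in $D=5$. The $d=4$ case is the $N=4\to N=2$ superfield
action asked for in \cite{bik1,bkks}.

The construction also explains why the spinor derivatives of \cite{bik1} did not
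define an analytic subspace directly. The integrable odd directions are those
associated with a null plane {\it normal to the brane}, and this plane tilts as
the brane bends. The tilt $\La$ is the only extra variable needed to make the
bridge polynomial.

Some questions remain open. We have not looked for the field redefinition that
makes \p{action} shortest. In particular, we do not decide how many of the terms
beyond \p{quartic} can be removed. It would also be interesting to find analogues
of \p{key} for a hyper-K\"ahler transverse space and for the Goldstone vector
multiplet.

\end{document}
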